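\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PrA}{\mathsf{PrA}}
\newcommand{\PrAalt}{\mathsf{PrA}_{\mathit{alt}}}
\newcommand{\ZG}{\mathsf{ZG}}
\newcommand{\RCF}{\mathsf{RCF}}
\newcommand{\IVT}{\mathsf{IVT}}
\newcommand{\Tarski}{\mathsf{Tarski}}
\newcommand{\Mul}{\mathit{Mul}}
\newcommand{\Pow}{\mathit{Pow}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sres}{Sres}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}
\title[Exact Speedups]{Exact Speedups for Presburger Arithmetic and Real Closed Fields}
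\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Daoud and Pakhomov proved speedups of at least $2^{2^{m^{\varepsilon}}}$ for the induction schema over the congruence axioms of Presburger arithmetic, and for the least upper bound schema over the odd-degree root axioms of real closed fields. We determine both speedups up to a constant factor in the top exponent. For real closed fields the speedup is triple exponential, $2^{2^{2^{\Theta(m)}}}$. The upper bound applies to all true sentences, which proves the conjecture of Daoud and Pakhomov that these have proofs of elementary size, with the optimal height of the tower. For Presburger arithmetic, where the known upper bound was triple exponential, the speedup is $2^{2^{\Theta(m)}}$.
\end{abstract}

\maketitle

\section{Introduction}
One theory has a speedup over another if it gives much shorter proofs of some of their common theorems. G\"odel \cite{Goed36} noticed this for theories of different strength, and Pudl\'ak \cite{Pud86} showed that even a conservative extension can shorten proofs by a non-elementary amount; see the survey \cite{Pud98}. Recently Daoud and Pakhomov \cite{DP26} compared natural axiomatizations of two complete decidable theories, Presburger arithmetic and the theory of real closed fields. In both cases they showed that a proof of size $m$ from an axiom schema may have to grow to size $2^{2^{m^\varepsilon}}$, for some $\varepsilon>0$, when the schema is replaced by the usual algebraic axioms.

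In this paper we find the true rates of these two speedups, which turn out to be different. We write $\exp_2(x)=2^{2^x}$ and $\exp_3(x)=2^{2^{2^x}}$. By $\Sp_{T,U}(m)$ we denote the largest size of a shortest $U$-proof of a sentence that has a $T$-proof of size at most $m$.

For Presburger arithmetic the two theories are $\PrA$, which has the induction schema, and $\PrAalt$, which has an axiom of division with remainder for each prime. The bounds in \cite{DP26} place their speedup between $\exp_2(m^\varepsilon)$ and $\exp_3(O(m))$. We prove (Theorems~\ref{thm:PrAlower} and~\ref{thm:PrAupper}) that
\[\Sp_{\PrA,\PrAalt}(m)=\exp_2(\Theta(m)).\]
The lower bound is a small refinement of theirs. The new part is that every induction axiom has a $\PrAalt$-proof of double exponential size.

For real closed fields the two theories are $\Tarski$, which has the least upper bound schema, and $\RCF$, which has an axiom for each odd degree stating that polynomials of that degree have roots. No upper bound is proved in \cite{DP26}, where it is conjectured that the sizes of shortest $\RCF$-proofs of true sentences are bounded by a tower of exponentials of fixed height. We raise the lower bound by one exponential (Theorem~\ref{thm:RCFlower}) and prove the conjecture with a matching bound (Theorem~\ref{thm:RCFupper}), so that
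\[\Sp_{\Tarski,\RCF}(m)=\exp_3(\Theta(m)).\]
A third theory $\IVT$, with the intermediate value axioms for polynomials, shows where the three exponentials come from. The speedup of $\Tarski$ over $\IVT$ is $\exp_2(\Theta(m))$, and that of $\IVT$ over $\RCF$ is $2^{m^{\Theta(1)}}$ (Corollary~\ref{cor:exact}).

The triple exponential lower bound uses a polynomial of \emph{even} degree. For $d=2^{2^n}$ the trinomial $X^d-X-1$ is described by a formula of size $O(n)$. Its Galois group is the symmetric group, and proper subgroups of odd index in the alternating group of degree $d$ have index exponential in $d$. It follows that only an odd-degree axiom of degree $2^{\Omega(d)}$ can produce a root. The connection between root axioms and indices of subgroups is due to Shipman \cite{Shi07}. Perrucci and Roy \cite{PR19} pointed out that Laplace's proof of the fundamental theorem of algebra uses exponential degrees; our argument shows that every proof from the odd-degree axioms does.

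The upper bound for Presburger arithmetic formalizes an Ehrenfeucht--Fra\"iss\'e game of the kind used by Ferrante and Rackoff \cite{FR79}, in place of quantifier elimination. For real closed fields we use a cylindrical decomposition \cite{Col75}, as suggested in \cite{DP26}. Its projection step follows the algebraic elimination method of Perrucci and Roy \cite{PR17}, which builds on the sign determination of Ben-Or, Kozen and Reif \cite{BKR86}. To turn this method into short formal proofs we use Koll\'ar's effective Nullstellensatz \cite{Kol88}, which takes care of all steps that are valid over $\mathbb C$. A related elementary bound, for universal sentences and a different notion of proof, is the five-fold exponential degree bound for the Positivstellensatz of Lombardi, Perrucci and Roy \cite{LPR20}.

\section{Preliminaries}
\subsection{Conventions}\label{sec:conventions}
Our setting is that of \cite{DP26}. Logarithms are to the base $2$.

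\smallskip\noindent\emph{Sizes and proofs.} The size of a formula or proof is its number of symbols, with indices of variables written in binary. Proofs are sequences of formulas in a fixed Hilbert-style calculus for first-order logic with equality. Thus a proof is at least as large as every axiom it uses, and an axiom is a proof of itself. Schemas allow parameters, and axioms are universally closed.

\smallskip\noindent\emph{Speedup.} Let $\|\varphi\|_T$ be the least size of a $T$-proof of $\varphi$. For theories $T,U$ with the same theorems,
\[\Sp_{T,U}(m)=\max\{\|\varphi\|_U:\varphi\text{ is a sentence and }\|\varphi\|_T\le m\}.\]
As in \cite{DP26}, $T$ has an \emph{$f$-speedup} over $U$ if there are sentences $\varphi_n$ with $\|\varphi_n\|_T\to\infty$ and $\|\varphi_n\|_U\ge f(\|\varphi_n\|_T)$ for all large $n$.

\smallskip\noindent\emph{Describing proofs.} Our upper bounds are insensitive to polynomial changes of proof size. We therefore use the following standard devices, each of which is removed at polynomial cost.
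\begin{enumerate}
\item We argue from assumptions, distinguish cases and name witnesses as in natural deduction (see \cite{Pud98}).
\item We add function and relation symbols defined by formulas of the original language. To remove them, one names the value of every subterm by a new variable and inserts the definitions. The definitions are not nested, so the cost is polynomial in the total size of the proof, the definitions, and the proofs that the functions are well defined.
\item We translate proofs along a fixed interpretation.
\end{enumerate}
When a sequence of sentences is proved by external induction, earlier sentences are quoted without being proved again, so the sizes of the steps add up.

\subsection{Short iterated definitions}
The following device goes back to Fischer and Rabin \cite{FR74}; see also \cite{FR79}.

\begin{lemma}\label{lem:iter}
Fix formulas $\phi_0(\vec x)$ and $\chi(\vec x,\vec w)$, and tuples $\vec t_1,\dots,\vec t_r$ of terms in $\vec x,\vec w$ of the same length as $\vec x$. There are formulas $\phi_n(\vec x)$, $n\ge1$, of size $O(n)$ such that each $\phi_{n+1}(\vec x)$, $n\ge0$, is logically equivalent to $\exists\vec w\,(\chi\wedge\bigwedge_i\phi_n(\vec t_i))$.
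\end{lemma}
\begin{proof}
Fix one tuple $\vec u$ of new variables and let $\phi_{n+1}(\vec x)$ be
\[\exists\vec w\,\Big(\chi\wedge\forall\vec u\,\Big(\bigvee_i\vec u=\vec t_i\to\exists\vec x\,\big(\vec x=\vec u\wedge\phi_n(\vec x)\big)\Big)\Big).\]
Every step adds the same number of symbols.
\end{proof}

\subsection{Subdivision of intervals}
The next lemma lets us avoid a case distinction over all orderings of a list of points.

\begin{lemma}\label{lem:subdiv}
Let $P(u,v)$ be a formula, possibly with parameters. Over the axioms of linear order, assume that $P$ is transitive, and that $P(u,v)$ holds whenever $u<v$ and none of $z_1,\dots,z_N$ lies in the open interval $(u,v)$. Then $\forall u,v\,(u<v\to P(u,v))$ has a derivation of size polynomial in $N$ and the size of $P$.
\end{lemma}
\begin{proof}
Let $C_i$ say that $P(u,v)$ holds whenever $u<v$ and none of $z_i,\dots,z_N$ lies in $(u,v)$. Then $C_1$ is assumed and $C_{N+1}$ is the goal. To derive $C_{i+1}$, apply $C_i$ to $(u,v)$ if $z_i\notin(u,v)$, and to $(u,z_i)$ and $(z_i,v)$ otherwise.
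\end{proof}

\section{Speedup in Presburger Arithmetic}\label{sec:PrA}
\subsection{Theories}
\begin{defi}
The language is $\{0,1,+\}$. We abbreviate $\exists z\,(x+z=y)$ by $x\le y$, and $x+1\le y$ by $x<y$. The theory $\PrA^-$ has the axioms of cancellative commutative monoids and the axioms
\[x+1\ne0,\qquad x\ne0\to\exists y\,(x=y+1),\qquad x\le y\vee y\le x.\]
The theory $\PrA$ adds, for every formula $\phi$, the induction axiom
\[\phi(0)\wedge\forall x\,(\phi(x)\to\phi(x+1))\to\forall x\,\phi(x).\]
The theory $\PrAalt$ adds to $\PrA^-$, for every prime $p$, the axiom
\[\forall x\bigvee_{0\le s<p}\exists z\,(pz+s=x\vee pz+x=s),\]
where $pz$ and $s$ are written as iterated sums.
\end{defi}

\subsection{Speedup}
The argument in this subsection is that of \cite[Section~3]{DP26}. We obtain a linear top exponent by using Lemma~\ref{lem:iter} and by taking induction axioms themselves as the hard sentences.

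\begin{lemma}\label{lem:Mul}
Let $N_0=2$ and $N_{n+1}=N_n^2+N_n$. There are formulas $\Mul_n(x,y,z)$ of size $O(n)$ which say, in every model of $\PrA^-$, that $y$ is a standard number at most $N_n$ and $z=yx$.
\end{lemma}
\begin{proof}
Let $\Mul_0$ list the cases $y=0,1,2$. By Lemma~\ref{lem:iter} we can let $\Mul_{n+1}(x,y,z)$ say that there are $a,b,c,e,z_1,z_2,z_3$ with $y=e+c$, $z=z_2+z_3$ and
\[\Mul_n(a,b,e)\wedge\Mul_n(x,a,z_1)\wedge\Mul_n(z_1,b,z_2)\wedge\Mul_n(x,c,z_3).\]
The numbers $ab+c$ with $0\le a,b,c\le N_n$ are exactly $0,\dots,N_{n+1}$.
\end{proof}

\begin{thm}[Speedup]\label{thm:PrAlower}
For $n\ge1$ there is an induction axiom of size $O(n)$ all of whose $\PrAalt$-proofs have size at least $\exp_2(n-1)$. Hence, for some $c>0$, the theory $\PrA$ has an $\exp_2(cx)$-speedup over $\PrAalt$, and $\Sp_{\PrA,\PrAalt}(m)\ge\exp_2(cm)$ for all large $m$.
\end{thm}
\begin{proof}
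Take the axiom of induction on $w$, with parameter $y$, for
\[\phi(w,y):=\exists x,z,r\,(\Mul_n(x,y,z)\wedge w=z+r\wedge r<y).\]
By Bertrand's postulate there is a prime $p$ with $2^{2^n-1}<p<2^{2^n}\le N_n$. Consider the group of polynomials $aX+b$, where $b\in\mathbb Z$ and $a$ is a rational with denominator prime to $p$, ordered lexicographically (cf.\ \cite{Smo91}). Its non-negative part satisfies all axioms of $\PrAalt$ except the one for $p$. In this model $\phi(w,p)$ defines the set of elements $px+r$ with $0\le r<p$. This set contains $0$, is closed under successor, and omits $X$. So the induction axiom fails, and every $\PrAalt$-proof of it contains the axiom for $p$, which has size greater than $p$.
\end{proof}

\section{Speedup over the Theory of Real Closed Fields}\label{sec:RCF}
\subsection{Theories}
\begin{defi}
The language is $\{0,1,+,\cdot\}$, and $x\le y$ abbreviates $\exists z\,(x+z\cdot z=y)$. The theory $\RCF^-$ has the axioms of ordered fields for this relation. We consider three extensions of $\RCF^-$.
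\begin{enumerate}
\item $\RCF$ has, for every odd $e$, the axiom
\[\forall a_0,\dots,a_{e-1}\,\exists x\;\,x^e+a_{e-1}x^{e-1}+\dots+a_0=0.\]
\item $\IVT$ has, for every $d\ge1$, the axiom $\mathit{IVT}_d$:
\[\forall a_0,\dots,a_d,u,v\,\big(u<v\wedge f(u)f(v)<0\to\exists w\,(u<w<v\wedge f(w)=0)\big),\]
where $f(x)$ stands for $a_dx^d+\dots+a_0$.
\item $\Tarski$ has, for every formula $\phi(x)$, the axiom stating that if $\{x:\phi(x)\}$ is non-empty and bounded above, then it has a least upper bound.
\end{enumerate}
\end{defi}

Each of the three axiomatizes the theory of the field $\mathbb R$. A subfield of $\mathbb R$ that is closed under square roots of positive elements is a model of $\RCF^-$, and its defined order is the usual one.

\subsection{A field without a root of a trinomial}
We write $\Sym_d$ and $\Alt_d$ for the symmetric and alternating groups. We need two known theorems.

\begin{thm}[Osada \cite{Osa87}]\label{thm:Osada}
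For every $d\ge2$, the Galois group of $X^d-X-1$ over $\mathbb Q$ is $\Sym_d$.
\end{thm}

\begin{thm}[Bochert, see {\cite[Theorem 3.3B]{DM96}}]\label{thm:Bochert}
A primitive subgroup of $\Sym_d$ that does not contain $\Alt_d$ has index at least $\lfloor(d+1)/2\rfloor!$ in $\Sym_d$.
\end{thm}

\begin{lemma}\label{lem:index}
Let $d\ge8$ be a power of $2$, and let $H$ be a proper subgroup of $\Alt_d$. Then $[\Alt_d:H]\ge d$. If this index is odd, then it is at least $2^{d/2-1}$.
\end{lemma}
\begin{proof}
The simple group $\Alt_d$ acts faithfully on the cosets of $H$, and $d!/2>(d-1)!$. This gives the first claim.

Suppose that the index is odd. If $H$ preserved a set of $k$ points with $0<k<d$, then $\binom dk$ would divide the index, since $\Alt_d$ is transitive on such sets. But $\binom dk$ is even, because $d$ is a power of $2$. So $H$ is transitive.

If $H$ is primitive, Theorem~\ref{thm:Bochert} gives $[\Alt_d:H]\ge(d/2)!/2\ge2^{d/2-1}$. Otherwise $H$ preserves a partition into $b\ge2$ blocks of size $a\ge2$. The stabilizer of such a partition in $\Sym_d$ contains a transposition, so $\Alt_d$ is transitive on these partitions. Thus the index is at least their number, which is
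\[\prod_{j=2}^{b}\binom{ja-1}{a-1}\ \ge\ 2^{(a-1)(b-1)}\ \ge\ 2^{d/2-1}.\]
The last inequality is equivalent to $(a-2)(b-2)\ge0$.
\end{proof}

The passage from indices to fields in the next lemma is an ordered version of the idea behind Shipman's criterion \cite{Shi07}.

\begin{lemma}\label{lem:field}
Let $d\ge8$ be a power of $2$. There is a subfield $K_d$ of $\mathbb R$ that contains no root of $X^d-X-1$ and satisfies $\RCF^-$, the axioms $\mathit{IVT}_e$ for $e<d$, and the root axioms of all odd degrees $e<2^{d/2-1}$.
\end{lemma}
\begin{proof}
Let $E\subseteq\mathbb C$ be the splitting field of $X^d-X-1$ over $\mathbb Q$. For a field $K\subseteq\mathbb R$ put $G_K=\mathrm{Gal}(EK/K)$, and identify this group with the subgroup $\mathrm{Gal}(E/E\cap K)$ of $\Sym_d$. The condition $G_K\supseteq\Alt_d$ holds for $K=\mathbb Q$ by Theorem~\ref{thm:Osada}. It says that $E\cap K$ lies in the fixed field of $\Alt_d$, so it is preserved by unions of chains. Let $K=K_d$ be a maximal subfield of $\mathbb R$ satisfying it. Since $\Alt_d$ fixes no root of the trinomial, no root lies in $K$.

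Let $K'\subseteq\mathbb R$ be a proper finite extension of $K$. By maximality, $H=\Alt_d\cap G_{K'}$ is a proper subgroup of $\Alt_d$. Its index equals $[\Alt_dG_{K'}:G_{K'}]$ and so divides
\[[G_K:G_{K'}]=[EK\cap K':K],\]
which in turn divides $[K':K]$. By Lemma~\ref{lem:index} we have $[K':K]\ge d$, and $[K':K]\ge2^{d/2-1}$ if $[K':K]$ is odd.

The first inequality shows that $K$ contains all real roots of non-zero polynomials over $K$ of degree less than $d$. This gives $\RCF^-$ and $\mathit{IVT}_e$ for $e<d$. A polynomial over $K$ of odd degree less than $2^{d/2-1}$ has an irreducible factor of odd degree. That factor has a real root, which lies in $K$ by the second inequality.
\end{proof}

\subsection{Speedup}
\begin{defi}
Let $\Pow_0(x,z)$ be $z=x\cdot x$. By Lemma~\ref{lem:iter} we choose $\Pow_{n+1}(x,z)$ equivalent to $\exists w\,(\Pow_n(x,w)\wedge\Pow_n(w,z))$, with $\Pow_n$ of size $O(n)$. In every field, $\Pow_n(x,z)$ says that $z=x^d$ for $d=2^{2^n}$. Let $\mathit{Sup}_n$ be the least upper bound axiom for the formula
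\[0\le x\wedge\exists z\,(\Pow_n(x,z)\wedge z\le x+1).\]
\end{defi}

\begin{thm}[Speedup]\label{thm:RCFlower}
For $n\ge2$ we have
\[\|\mathit{Sup}_n\|_{\Tarski}=O(n),\quad\|\mathit{Sup}_n\|_{\IVT}\ge\exp_2(n),\quad\|\mathit{Sup}_n\|_{\RCF}\ge\exp_3(n-1).\]
In particular, $\Tarski$ has an $\exp_3(cx)$-speedup over $\RCF$ for some $c>0$.
\end{thm}
\begin{proof}
The sentence $\mathit{Sup}_n$ is an axiom of $\Tarski$ of size $O(n)$. Let $d=2^{2^n}$, and let $\alpha$ be the unique positive root of $X^d-X-1$. In $K_d$ the displayed formula defines $[0,\alpha]\cap K_d$. This set has no least upper bound in $K_d$, because $K_d$ is dense in $\mathbb R$ and $\alpha\notin K_d$. So $\mathit{Sup}_n$ is false in $K_d$, and every proof of it contains an axiom that is false in $K_d$.

By Lemma~\ref{lem:field}, such an axiom of $\IVT$ has degree at least $d$, and such an axiom of $\RCF$ has degree at least $2^{d/2-1}\ge2^{\sqrt d}=\exp_3(n-1)$. Each of these axioms is larger in size than its degree.
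\end{proof}

\begin{remark}\label{rem:IVTlower}
The same lower bounds hold for the sentence $\exists x\,\Pow_n(x,x+1)$, which is also false in $K_d$. Moreover, $\mathit{IVT}_d$ fails in $K_d$, so $\|\mathit{IVT}_d\|_{\RCF}\ge2^{d/2-1}$ whenever $d\ge8$ is a power of $2$.
\end{remark}

\section{Upper Bounds for Proofs in \texorpdfstring{$\PrAalt$}{PrA-alt}}\label{sec:PrAupper}
We show that an induction axiom of size $n$ has a $\PrAalt$-proof of size $\exp_2(O(n))$. The idea is that a formula of size $n$ is periodic away from a double exponential number of critical points. The period is triple exponential, but induction over an interval of that length takes only a double exponential number of doubling steps.

\subsection{Passing to groups}
Let $\ZG$ be the theory, in the language $\{0,1,+,-,<\}$, of ordered Abelian groups with least positive element $1$, with the axioms $\forall x\,\exists z\,(0\le x-pz<p)$ for primes $p$. Formal differences give a fixed interpretation of $\ZG$ in $\PrAalt$, and the translation of the axiom for $p$ has a proof of size polynomial in $p$. The map $x\mapsto x-0$ is provably an isomorphism onto the non-negative part. So, up to a polynomial cost, it suffices to prove in $\ZG$ the induction axioms relativized to non-negative elements.

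For each integer $a$ we add a symbol for the function $x\mapsto ax$, and we write $a$ for its value at $1$. For $a>0$ its defining formula lists the doublings and additions given by the binary expansion of $a$; for $a\le0$ we use $0$ and negation. The laws
\[a(x+y)=ax+ay,\qquad ax+bx=(a+b)x,\qquad a(bx)=(ab)x,\]
and $x>0\leftrightarrow ax>0$ for $a>0$, have proofs of size polynomial in the bit lengths of $a$ and $b$. These proofs follow binary addition and multiplication digit by digit.

If $a>0$ has no prime factor above $A$, then division with remainder,
\begin{equation}\label{eq:div}
\forall x\,\exists z\,(0\le x-az<a),
\end{equation}
has a proof of size polynomial in $A+\log a$. Indeed, we can add the prime factors one at a time: from $0\le x-az<a$ and $0\le z-pz'\le p-1$ we get $0\le x-apz'<ap$.

\subsection{A back-and-forth system}
Fix $n\ge3$. In the rest of this section a proof is \emph{short} if its size is $\exp_2(O(n))$. Put
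\[A_0=n,\qquad A_{j+1}=2A_j^2,\qquad L=A_n!,\qquad M_j=L^{3j}.\]
Since $2A_j=(2n)^{2^j}$, both $A_n$ and $\log M_n$ are $\exp_2(O(n))$. In particular, \eqref{eq:div} has a short proof for every positive divisor $a$ of $M_n$.

\begin{defi}
We write $u\sim_Mv$ for
\[u=v\vee(u>M\wedge v>M)\vee(u<-M\wedge v<-M).\]
For $j\le n$ and tuples of length $k\le n$, let $\Lambda_j$ be the set of affine forms $c_0+c_1x_1+\dots+c_kx_k$ with integer coefficients $|c_i|\le A_j$, and put
\[E_j(\vec x,\vec y):=\bigwedge_{i\le k}\exists w\,(y_i-x_i=M_jw)\ \wedge\bigwedge_{\ell\in\Lambda_j}\ell(\vec x)\sim_{M_j}\ell(\vec y).\]
\end{defi}
There are at most $(2A_n+1)^{n+1}$ forms, so $E_j$ has size $\exp_2(O(n))$.

\begin{lemma}\label{lem:forth}
For $j<n$ and tuples of length less than $n$, there is a short $\ZG$-proof of
\[E_{j+1}(\vec x,\vec y)\to\forall u\,\exists v\;E_j\big((\vec x,u),(\vec y,v)\big).\]
\end{lemma}
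\begin{proof}
Put $M=M_j$, $M'=M_{j+1}=L^3M$ and $T=2LM$. By a \emph{pair} we mean $(c,\ell)$ with $1\le c\le A_j$ and $\ell\in\Lambda_j$. Assume $E_{j+1}(\vec x,\vec y)$ and let $u$ be given. It suffices to find $v\equiv u\pmod M$ such that
\begin{equation}\label{eq:goal}
cu-\ell(\vec x)\sim_Mcv-\ell(\vec y)\quad\text{for all pairs }(c,\ell).
\end{equation}
The other conjuncts of $E_j$ follow from these by a change of sign, or from the assumption. Note that for two pairs $(c,\ell)$ and $(c',\ell')$ the form $\delta=c\ell'-c'\ell$ lies in $\Lambda_{j+1}$, and $cc'$ divides $L$.

\emph{Case 1: for some pair, $e=cu-\ell(\vec x)$ satisfies $|e|\le T$.} There is $w$ with $\ell(\vec y)-\ell(\vec x)=M'w$. Put $v=u+(M'/c)w$. Then $v\equiv u\pmod M$ and $cv-\ell(\vec y)=e$. For any pair $(c',\ell')$ we have
\[c\,(c'u-\ell'(\vec x))=c'e-\delta(\vec x),\qquad c\,(c'v-\ell'(\vec y))=c'e-\delta(\vec y).\]
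Now $\delta(\vec x)\sim_{M'}\delta(\vec y)$ and $M'-A_jT\ge A_jM$. So the two right-hand sides are equal, or both above $cM$, or both below $-cM$. This gives \eqref{eq:goal}.

\emph{Case 2: there is no such pair.} Call a pair \emph{lower} if $cu-\ell(\vec x)>T$, and \emph{upper} if $cu-\ell(\vec x)<-T$. Put $t_{c,\ell}=(L/c)\ell(\vec y)$. If $(c,\ell)$ is lower and $(c',\ell')$ is upper, then
\[\delta(\vec x)=c\,(\ell'(\vec x)-c'u)+c'(cu-\ell(\vec x))>2T.\]
As $2T\le M'$, also $\delta(\vec y)>2T$. Hence $t_{c',\ell'}-t_{c,\ell}=\frac{L}{cc'}\delta(\vec y)>2T$. So there is $a$ with $t_{c,\ell}\le a$ for all lower pairs and $a+2T\le t_{c',\ell'}$ for all upper pairs: take the largest $t_{c,\ell}$ of a lower pair or, if there is no lower pair, the least $t_{c',\ell'}$ minus $2T$.

Dividing $a+2LM-Lu$ by $LM$, we find $v\equiv u\pmod M$ with $a+LM<Lv\le a+2LM$. Then $(L/c)(cv-\ell(\vec y))=Lv-t_{c,\ell}$ is above $LM$ for lower pairs and below $-LM$ for upper pairs. This again gives \eqref{eq:goal}.

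In the formal proof, ``lower'' and ``upper'' are formulas, and we do not branch over the possible sets of lower pairs. The largest and the least element are obtained by going through the pairs one at a time. Thus the number of steps is polynomial in the number of pairs, and all integers that occur have $\exp_2(O(n))$ bits. The proof is therefore short.
\end{proof}

\begin{lemma}\label{lem:invariance}
Let $\psi(\vec x)$ be a formula of size at most $n$ in the language $\{0,1,+,-,<\}$. Then $E_n(\vec x,\vec y)\to(\psi(\vec x)\leftrightarrow\psi(\vec y))$ has a short $\ZG$-proof.
\end{lemma}
\begin{proof}
We prove the corresponding statement with $E_j$ for all $j\le n$ and all subformulas of quantifier depth at most $j$. The tuple consists of the free variables of $\psi$ and the variables of the quantifiers above the subformula, so its length is at most $n$. An atomic formula depends only on the sign of a form in $\Lambda_0$, and $\sim_{M_j}$ preserves signs. Connectives are immediate. Quantifiers are handled by Lemma~\ref{lem:forth} and the symmetry of $E_j$. There are $O(n^2)$ steps, each of them short.
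\end{proof}

\subsection{Proving induction}
\begin{lemma}\label{lem:monotone}
Let $\psi(x,\vec p)$ be a formula of size at most $n$ in the language $\{0,1,+,-,<\}$. There is a short $\ZG$-proof of
\[\forall x\,(\psi(x)\to\psi(x+1))\to\forall a,b\,(a<b\wedge\psi(a)\to\psi(b)).\]
\end{lemma}
\begin{proof}
Assume the premise, and put $M=M_n$. Let $J_i$ say that $\psi(x)\to\psi(y)$ whenever $x\le y\le x+2^i$. Then $J_0$ holds, and $J_{i+1}$ follows from two applications of $J_i$. In $O(\log M)$ steps we obtain
\begin{equation}\label{eq:step}
\forall x,y\,\big(x\le y\le x+6M\wedge\psi(x)\to\psi(y)\big).
\end{equation}

For $1\le c\le A_n$ and $\ell\in\Lambda_n$, use \eqref{eq:div} to choose $z_{c,\ell}$ with $0\le\ell(\vec p)-cz_{c,\ell}<c$. By Lemma~\ref{lem:subdiv} it suffices to prove $\psi(a)\to\psi(b)$ when $a<b$ and no $z_{c,\ell}$ lies in $(a,b)$. By \eqref{eq:step} we may also assume $b-a>6M$.

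Put $x=a+2M$, and choose $y\equiv x\pmod M$ with $b-3M<y\le b-2M$. Let $w$ be $x$ or $y$. If $z_{c,\ell}\le a$, then
\[cw-\ell(\vec p)>c\,(w-z_{c,\ell}-1)\ge M.\]
If $z_{c,\ell}\ge b$, then
\[cw-\ell(\vec p)\le c\,(w-z_{c,\ell})<-M.\]
Hence $E_n((x,\vec p),(y,\vec p))$ holds. Now $\psi(a)$ implies $\psi(x)$ by \eqref{eq:step}, then $\psi(y)$ by Lemma~\ref{lem:invariance}, and then $\psi(b)$ by \eqref{eq:step}.
\end{proof}

\begin{thm}\label{thm:PrAupper}
Every induction axiom of size $m$ has a $\PrAalt$-proof of size $\exp_2(O(m))$. Consequently,
\[\Sp_{\PrA,\PrAalt}(m)=\exp_2(\Theta(m)).\]
\end{thm}
\begin{proof}
Let $\phi^+$ be the relativization of the induction formula to non-negative elements, and let $\psi(x)$ be $x<0\vee\phi^+(x)$. This formula has size $O(m)$. The premises of the relativized induction axiom imply $\forall x\,(\psi(x)\to\psi(x+1))$. So Lemma~\ref{lem:monotone} with $a=-1$ gives $\phi^+(b)$ for all $b\ge0$. This proves the first claim.

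A $\PrA$-proof of size $m$ contains at most $m$ induction axioms, each of size at most $m$. Inserting their proofs gives the upper bound on the speedup. The lower bound is Theorem~\ref{thm:PrAlower}.
\end{proof}

\section{Upper Bounds for Proofs in \texorpdfstring{$\RCF$}{RCF}}\label{sec:RCFupper}
We show that $\mathit{IVT}_d$ has an $\RCF$-proof of size $2^{d^{O(1)}}$, and that every true sentence has an $\IVT$-proof of double exponential size.

In formal arguments $K$ denotes the field of discourse, and $K[\mathrm i]$ its extension by a square root of $-1$, interpreted by pairs. We add symbols for the order, for subtraction, for the inverse (with $0^{-1}=0$), and for the sign function $\sgn$ with values $-1,0,1\in K$. Integers are written in binary, so true equalities and inequalities between rational numbers have proofs of polynomial size.

\subsection{Algebraic tools}
The \emph{weight} of $f\in\mathbb Z[x_1,\dots,x_k]$ is the least natural number $N$ such that $f$ has total degree at most $N$ and the absolute values of its coefficients add up to at most $2^N$. The weight of a product is at most the sum of the weights. For $N\ge2$, a polynomial of weight at most $N$, written as a sum of monomials, is a term of size $N^{O(k)}$. A polynomial identity is proved by expanding both sides. The size of this proof is polynomial in the total size of the two sides and of the expansions of their subterms.

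\begin{thm}[Koll\'ar \cite{Kol88}]\label{thm:Kollar}
Let $f_1,\dots,f_s\in\mathbb C[x_1,\dots,x_k]$ have degrees at most $D$, where $D\ge3$, and no common zero in $\mathbb C^k$. Then $\sum_lh_lf_l=1$ for some polynomials $h_l$ of degree at most $D^k$.
\end{thm}

\begin{lemma}\label{lem:null}
Let $N\ge2$. Consider a system of at most $N$ conditions of the form $f=0$ or $f\ne0$, where each $f\in\mathbb Z[x_1,\dots,x_k]$ has weight at most $N$. If the system has no solution in $\mathbb C$, then there are $\RCF^-$-proofs of size $N^{O(k^2)}$ that it has no solution in $K$ and none in $K[\mathrm i]$.
\end{lemma}
\begin{proof}
Let $f_1,\dots,f_s$ be the polynomials that are required to vanish, let $g$ be the product of the others, and put $f_0=1-x_0g$. By Theorem~\ref{thm:Kollar} we have $\sum_{l=0}^sh_lf_l=1$ with $\deg h_l\le(N^2+1)^{k+1}$. This is a linear system for the coefficients of the $h_l$. It has $N^{O(k^2)}$ equations and unknowns, and integer entries of $O(N^2)$ bits. By Cramer's rule there is an identity $\sum_lh_lf_l=c$ over $\mathbb Z$ in which $c>0$ and all coefficients have $N^{O(k^2)}$ bits.

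We prove this identity by expansion. Given a solution of the system, we substitute $x_0=g^{-1}$ and obtain $0=c$, a contradiction. The argument uses only the field axioms and $c\ne0$, so it applies to both $K$ and $K[\mathrm i]$.
\end{proof}

Let $A,B$ be non-zero polynomials in $Y$ with $\deg A\ge\deg B$. For $0\le j<\deg B$, the subresultant $\Sres_j(A,B)$ is a polynomial of degree at most $j$ whose coefficients are certain minors of the Sylvester matrix of $A$ and $B$. We use only the following property.

\begin{thm}[\cite{BT71}, see also {\cite[Section 8.3]{BPR06}}]\label{thm:subres}
Over a field, the coefficient of $Y^j$ in $\Sres_j(A,B)$ is non-zero if and only if Euclid's algorithm for $A,B$ produces a remainder of degree $j$. In that case $\Sres_j(A,B)$ is a non-zero scalar multiple of this remainder.
\end{thm}

Part (c) of the next lemma rests on the algebraic mean value theorem of Lombardi and Roy \cite{LR91}. We include a proof because we need a bound on the rational numbers involved.

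\begin{lemma}\label{lem:univ}
Let $f=a_dY^d+\dots+a_0$, where $d\ge1$ and the $a_j$ are variables. The following statements have $\RCF^-$-proofs of size polynomial in $d$.
\begin{enumerate}
\item[(a)] If some $a_j$ is non-zero, then there are $z_1,\dots,z_d$ that include all roots of $f$.
\item[(b)] If $a_d\ne0$, then $\sgn f(y)=\sgn(a_dy^d)$ for all sufficiently large $|y|$.
\item[(c)] If $u<v$ and $f'>0$ on $(u,v)$, then $f(u)<f(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have the identity
\begin{equation}\label{eq:factor}
f(Y)-f(z)=(Y-z)\sum_{j<d}\Big(\sum_{l>j}a_lz^{l-j-1}\Big)Y^j.
\end{equation}
If $z$ is a root, it reduces (a) to the statement for $d-1$. So (a) follows by external induction, the case of constants being trivial. For (b), take $|y|>1+\sum_{j<d}|a_j/a_d|$ and estimate term by term.

For (c), put $B=16d^4$ and $t_l=l/B$ for $0<l<B$. We first show, outside the formal system, that a real polynomial $P$ of degree at most $d$ with all $P(t_l)\ge0$ satisfies $\int_0^1P\ge0$. We may assume that $\max_{[0,1]}|P|=1$. Markov's inequality then gives $|P'|\le2d^2$ on $[0,1]$. Hence $P\ge-2d^2/B=-1/(8d^2)$ on $[0,1]$. So $P$ attains the value $1$, and $P\ge1/2$ on an interval of length $1/(4d^2)$. The claim follows.

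By Farkas' lemma, the equations $\sum_lw_lt_l^j=1/(j+1)$ for $0\le j\le d$ have a solution with all $w_l\ge0$. By Cramer's rule, a basic solution consists of rationals with $d^{O(1)}$ bits. We get $\sum_lw_l=1$ and
\[f(v)-f(u)=(v-u)\sum_lw_l\,f'\big(u+t_l(v-u)\big).\]
This identity is linear in the $a_j$ and has only two other variables, so its proof by expansion has polynomial size. It implies (c).
\end{proof}

\subsection{Proving the intermediate value axioms}
\begin{lemma}\label{lem:TarskiIVT}
The sentence $\mathit{IVT}_d$ has a $\Tarski$-proof of size polynomial in $d$.
\end{lemma}
\begin{proof}
Estimating \eqref{eq:factor} term by term, we get a proof of polynomial size that there is $C>0$ with $|f(x)-f(y)|\le C|x-y|$ for all $x,y\in[u,v]$. The usual argument then shows that the supremum of $\{x\in[u,v]:f(x)f(u)>0\}$ is a root in $(u,v)$. This last part is one fixed derivation into which the term $f$ is substituted.
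\end{proof}

The next proof is the classical one through a Sylow $2$-subgroup, written with resolvents so that Lemma~\ref{lem:null} applies. Let $\mathit{FTA}_d$ say that every polynomial $f=Y^d+a_{d-1}Y^{d-1}+\dots+a_0$ over $K$ has a root in $K[\mathrm i]$.

\begin{lemma}\label{lem:FTA}
The sentence $\mathit{FTA}_d$ has an $\RCF$-proof of size $2^{d^{O(1)}}$.
\end{lemma}
\begin{proof}
We use external induction on $d$. The case $d=1$ is trivial, so let $d\ge2$. We shall apply Lemma~\ref{lem:null} with $k=O(d)$ and $N=(d!)^{O(1)}$, so that each application costs $2^{d^{O(1)}}$.

\emph{Multiple roots.} Put $P_j=\Sres_j(f,f')$ for $j<d-1$, and $P_{d-1}=f'$. Let $s_j(\vec a)$ be the coefficient of $Y^j$ in $P_j$, so that $s_{d-1}=d$. We distinguish cases according to the least $j$ with $s_j\ne0$. Suppose that $j\ge1$. Then $\mathit{FTA}_j$ gives a root $z\in K[\mathrm i]$ of $P_j$. The implication
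\[s_0=\dots=s_{j-1}=0\wedge s_j\ne0\wedge P_j(z)=0\to f(z)=0\]
holds over $\mathbb C$ by Theorem~\ref{thm:subres}, since $P_j$ is then a greatest common divisor of $f$ and $f'$. So Lemma~\ref{lem:null} proves it. There remains the case $s_0\ne0$, which over $\mathbb C$ means that $f$ has $d$ distinct roots.

\emph{Resolvents.} Choose a chain $H_0>H_1>\dots>H_r=\{1\}$, where $H_0$ is a Sylow $2$-subgroup of $\Sym_d$ and each group has index $2$ in the previous one. Then $r<d$. Let $\Sym_d$ permute indeterminates $X_1,\dots,X_d$, and put
\[\theta_j=\prod_{\pi\in H_j}\Big(T_0-\sum_{l=1}^dT_1^lX_{\pi(l)}\Big).\]
For $j<r$ choose $\rho_j\in H_j\setminus H_{j+1}$, so that $\theta_j=\theta_{j+1}\cdot\rho_j\theta_{j+1}$, and put $\eta_j=\theta_{j+1}+\rho_j\theta_{j+1}$. Put $\eta_r=X_1$. Both $\theta_j$ and $\eta_j$ are fixed by $H_j$. With $\sigma$ and $\tau$ ranging over representatives of the left cosets of $H_j$ in $\Sym_d$, define
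\begin{gather*}
R_j(U)=\prod_\sigma(U-\sigma\theta_j),\qquad W_j(U)=\sum_\sigma\sigma\eta_j\prod_{\tau\ne\sigma}(U-\tau\theta_j),\\
\Delta=\prod_{j=0}^r\prod_\sigma\prod_{\tau\ne\sigma}(\sigma\theta_j-\tau\theta_j).
\end{gather*}
These polynomials are symmetric in the $X_l$. Through $f=\prod_l(Y-X_l)$ we regard them as integer polynomials in $\vec a,T_0,T_1,U$. Their degrees are $(d!)^{O(1)}$. If all these variables have complex values of modulus at most $1$, then $|X_l|\le2$, and the values of the polynomials are bounded by $2^{(d!)^{O(1)}}$. By Cauchy's estimate, so are their coefficients. Hence their weights are $(d!)^{O(1)}$.

The following implications hold over $\mathbb C$.
\begin{enumerate}
\item If $\Delta(\vec a,t_0,t_1)=0$ for all integers $0\le t_0,t_1\le\deg\Delta$, then $s_0=0$.
\item If $\Delta\ne0$ and $R_j(u)=0$, then $R_j'(u)\ne0$.
\item For $j<r$: if $\Delta\ne0$, $R_j(u)=0$ and $R_j'(u)(v^2+u)=W_j(u)v$, then $R_{j+1}(v)=0$.
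\item If $\Delta\ne0$, $R_r(u)=0$ and $R_r'(u)z=W_r(u)$, then $f(z)=0$.
\end{enumerate}
For (1), suppose that the roots $X_l$ are distinct. Then the $d!$ polynomials $T_0-\sum_lT_1^lX_{\pi(l)}$ are distinct, irreducible and monic in $T_0$. So different cosets give different polynomials $\sigma\theta_j\in\mathbb C[T_0,T_1]$. Thus $\Delta(\vec a,T_0,T_1)$ is non-zero, and it cannot vanish on the whole grid.

For the rest, let $\Delta\ne0$ and $R_j(u)=0$. Then $u=\sigma\theta_j$ for exactly one coset. Hence $R_j'(u)\ne0$ and $W_j(u)=R_j'(u)\,\sigma\eta_j$. This gives (2) and (4). It also shows that the quadratic equation in (3) has the solutions $\sigma\theta_{j+1}$ and $\sigma\rho_j\theta_{j+1}$, both of which are roots of $R_{j+1}$.

\emph{The formal proof.} Lemma~\ref{lem:null} proves (1)--(4) for $K[\mathrm i]$. Assume $s_0\ne0$. By (1) there are $t_0,t_1\in K$ with $\Delta\ne0$. For these values $R_0$ is a monic polynomial over $K$ of odd degree $[\Sym_d:H_0]\le d!$. So an axiom of $\RCF$ gives a root of $R_0$. A fixed proof in $\RCF^-$ shows that quadratic equations over $K[\mathrm i]$ are solvable. Hence (2) and (3) give roots of $R_1,\dots,R_r$ in turn, and (2) and (4) give a root of $f$.
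\end{proof}

\begin{lemma}\label{lem:RCFIVT}
The sentence $\mathit{IVT}_d$ has an $\RCF$-proof of size $2^{d^{O(1)}}$.
\end{lemma}
\begin{proof}
The case $d=1$ is trivial. We derive $\mathit{IVT}_d$ from $\mathit{IVT}_{d-1}$ and $\mathit{FTA}_d$. Let $u<v$ and $f(u)f(v)<0$. We may assume $a_d\ne0$, so $f$ has a root $b+c\,\mathrm i$.

If $c=0$ and $b\in(u,v)$, we are done. If $c=0$ and $b\notin(u,v)$, put $g=Y-b$. If $c\ne0$, put $g=(Y-b)^2+c^2$. In both cases $g(u)g(v)>0$, and the remainder of $f$ modulo $g$ is zero because it vanishes at $b+c\,\mathrm i$. So $\mathit{IVT}_{d-1}$ applies to $f/g$. The division identity is linear in the $a_j$ and has at most three other variables, so this step has polynomial size.
\end{proof}

\subsection{Eliminating one variable}
Let $\vec x=(x_1,\dots,x_{k-1})$. For polynomials in $\mathbb Z[\vec x][Y]$, coefficients, degrees and derivatives refer to $Y$, and $f_{\vec b}$ denotes $f(\vec b,Y)$. A \emph{truncation} of $f$ is obtained by deleting all terms above some degree; $f$ itself counts as one. For non-zero $A,B$ with $\deg A\ge\deg B$, the \emph{pseudo-quotient} $Q$ and \emph{pseudo-remainder} $R$ are defined by
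\[\lambda^{\deg A-\deg B+1}A=QB+R,\qquad\deg R<\deg B,\]
where $\lambda$ is the leading coefficient of $B$.

For a finite set $\cG$, let $\cG^*$ consist of all truncations of its members, and of all pseudo-quotients, pseudo-remainders and subresultants of pairs of non-zero truncations. If $\cG$ has at most $s$ members, of weight at most $D$, where $s,D\ge2$, then $\cG^*$ has $(sD)^{O(1)}$ members, of weight $D^{O(1)}$. Indeed, a pseudo-division takes at most $D+1$ steps, and the minors involved have order at most $2D$.

Now fix $s,D\ge2$ and a set $\cF\subseteq\mathbb Z[\vec x][Y]$ that is closed under differentiation and has at most $s$ members, of weight at most $D$.

\begin{defi}
Let $\cG$ be the set of polynomials $fq$, where $f\in\cF$ and $q$ is a product of at most $1+2\log D$ factors taken from $g',g'',\dots,g^{(D)}$ for a single $g\in\cF$. Repeated factors and the empty product are allowed. Let $\Proj(\cF)\subseteq\mathbb Z[\vec x]$ be the set of all coefficients of members of $\cG^{***}$.
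\end{defi}

Put $N=sD^{\log D}$. Then $\Proj(\cF)$ has $N^{O(1)}$ members, of weight $D^{O(1)}$. In this subsection a derivation is \emph{short} if it is an $\IVT$-derivation of size $N^{O(k^2)}$.

Fix $\vec a\in\mathbb R^{k-1}$, and let $\Sigma(\vec x)$ say that every member of $\Proj(\cF)$ has the same sign at $\vec x$ as at $\vec a$. The point $\vec a$ only guides the construction of proofs and does not occur in them. Let $Z\subseteq\mathbb C^{k-1}$ be the set of points at which exactly the same members of $\Proj(\cF)$ vanish as at $\vec a$. Lemma~\ref{lem:null} has the following consequence.
\begin{itemize}
\item[($*$)] If a Boolean combination of a bounded number of equations in $\vec x,y$ of weight $D^{O(1)}$ holds on $Z\times\mathbb C$, then it has a short derivation from $\Sigma$.
\end{itemize}
In derivations we write $f(y)$ for $f(\vec x,y)$. We first formalize the Sturm--Tarski theorem.

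\begin{lemma}\label{lem:Sturm}
Let $g\in\cF$, and let $h$ be such that $h,g'h\in\cG$. Suppose that $g_{\vec a}$ is not constant, and let $\xi_1<\dots<\xi_r$ be its real roots. From $\Sigma$ and the assumption that the roots of $g$ are exactly $y_1<\dots<y_r$, there is a short derivation of
\[\sum_{i}\sgn h(y_i)=\tau,\qquad\text{where $\tau$ is the integer }\sum_i\sgn h_{\vec a}(\xi_i).\]
\end{lemma}
\begin{proof}
If $h_{\vec a}=0$, then $\Sigma$ says that all coefficients of $h$ vanish, and the claim is immediate. Assume that $h_{\vec a}\ne0$.

\emph{The Sturm sequence.} Truncate $g$ and $g'h$ to the degrees they have at $\vec a$, and let $\kappa$ and $\nu$ be the resulting leading coefficients. By Theorem~\ref{thm:subres} there are $r_0,\dots,r_m\in\cG^*$, with $m\ge1$ and with leading coefficients that do not vanish on $Z$, which have the following property. At every $\vec b\in Z$ they specialize, up to non-zero scalars, to the non-zero terms of the Euclidean sequence of $g_{\vec b}$ and $(g'h)_{\vec b}$. (If the second polynomial has the larger degree, this sequence consists of $g_{\vec b}$ followed by the sequence of the reversed pair.)

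Let $p_j\in\cG^{**}$ be the pseudo-quotient of $r_j$ by $r_m$, and let $\lambda_j$ be its leading coefficient. On $Z$ the $\lambda_j$ do not vanish, and the $p_j$ form, up to non-zero scalars, the Euclidean sequence of the coprime pair obtained by dividing $g$ and $g'h$ by their greatest common divisor. Comparing leading coefficients, we see that on $Z\times\mathbb C$
\[\lambda_0\nu\,p_1g=\lambda_1\kappa\,p_0g'h.\]
For $0<j<m$, pseudo-division gives $\lambda_j^{e_j}p_{j-1}=Q_jp_j+\rho_j$ with $\rho_j\in\cG^{***}$; if $\deg p_{j-1}<\deg p_j$, we take $e_j=0$ and $\rho_j=p_{j-1}$. On $Z$ the polynomial $\rho_j$ is a non-zero scalar multiple of $p_{j+1}$. So it has a coefficient $\mu_j$, non-zero on $Z$, such that on $Z\times\mathbb C$
\[p_j=0\to\lambda_{j+1}\lambda_j^{e_j}p_{j-1}=\mu_jp_{j+1}.\]
The formula $\Sigma$ specifies the signs of $\kappa$, $\nu$ and all $\lambda_j$ and $\mu_j$. Hence, after multiplying $p_1,\dots,p_m$ in turn by suitable signs, we obtain from ($*$) short derivations of the following statements for all $y$.
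\begin{enumerate}
\item[(S1)] $p_m(y)\ne0$, and no two consecutive $p_j$ vanish at $y$.
\item[(S2)] If $0<j<m$ and $p_j(y)=0$, then $\sgn p_{j-1}(y)=-\sgn p_{j+1}(y)$.
\item[(S3)] $p_0(y)=0$ if and only if $g(y)=0$ and $h(y)\ne0$.
\item[(S4)] $\sgn(p_1g)(y)=\sgn(p_0g'h)(y)$.
\end{enumerate}
Here (S3) holds on $Z\times\mathbb C$ because at a root of $g$ of multiplicity $e$ the polynomial $g'h$ has multiplicity $e-1$ if $h$ does not vanish there, and at least $e$ otherwise.

\emph{An invariant.} We derive that the term
\[V(y)=\sum_{j<m}\sgn p_j(y)\sgn p_{j+1}(y)-\sum_i\sgn h(y_i)\sgn(y-y_i)\]
has a constant value. By Lemma~\ref{lem:univ}(a), choose a list of $D^{O(1)}$ points that includes all roots of $g,g',h,p_0,\dots,p_m$. Suppose that $u\ne v$, and that the closed segment between $u$ and $v$ contains no point of the list except possibly $u$. Put
\[\epsilon=\sgn(v-u),\qquad\sigma_j=\sgn p_j(u),\qquad\delta_j=\sgn p_j(v)-\sigma_j.\]
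By the intermediate value axioms, $\delta_j\ne0$ implies $\sigma_j=0$. So (S1) and (S2) give $\delta_m=0$, $\delta_j\delta_{j+1}=0$, and $\delta_j(\sigma_{j-1}+\sigma_{j+1})=0$ for $0<j<m$. Each of these equations is derived separately, with a bounded number of cases. Adding up, we find that the first sum in $V$ changes from $u$ to $v$ by $\delta_0\sigma_1$. The second sum changes by $\epsilon\sgn h(u)$ if $g(u)=0$, and by $0$ otherwise.

If $p_0(u)\ne0$, both changes are $0$ by (S3). If $p_0(u)=0$, then $g(u)=0$, $h(u)\ne0$ and $p_1(u)\ne0$. So $h$ and $p_1$ have the same signs at $v$ as at $u$. Since $g'$ has constant sign on the segment without $u$, Lemma~\ref{lem:univ}(c) gives $\sgn g(v)=\epsilon\sgn g'(v)$. By (S4),
\[\delta_0\sigma_1=\sgn(p_0p_1)(v)=\sgn(gg'h)(v)=\epsilon\sgn h(u).\]
In both cases $V(u)=V(v)$.

Now if $u<v$ and the open interval $(u,v)$ contains no point of the list, comparison with the midpoint gives $V(u)=V(v)$. By Lemma~\ref{lem:subdiv}, $V$ is constant.

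\emph{Evaluation.} By Lemma~\ref{lem:univ}(b) and $\Sigma$, the first sum in $V$ equals explicit integers $V_+$ and $V_-$ for large positive and large negative $y$. Constancy of $V$ then gives $\sum_i\sgn h(y_i)=(V_+-V_-)/2$. The whole derivation consists of $D^{O(1)}$ short steps. Its assumptions are true in $\mathbb R$ for $\vec x=\vec a$ and $y_i=\xi_i$. By soundness, $(V_+-V_-)/2=\tau$.
\end{proof}

To recover individual signs from such sums we use a standard fact about sign determination (cf.\ \cite[Chapter 10]{BPR06} and \cite{PR17}).

\begin{lemma}\label{lem:interp}
Let $S\subseteq\{-1,0,1\}^D$ have $r\ge1$ elements. On $S$, the indicator function of any one element is a linear combination of at most $r$ monomials of degree at most $2\log r$ in the coordinates, with rational coefficients of bit length polynomial in $r$.
\end{lemma}
\begin{proof}
Given a subset of $S$ with at least two elements, choose a coordinate that is not constant on it, and keep only the elements with the rarest value that occurs. At most half of the elements remain. So every non-empty $S'\subseteq S$ has an element that is singled out in $S'$ by at most $\log r$ coordinates. Hence some polynomial of degree at most $2\log r$ is $1$ at this element and $0$ on the rest of $S'$.

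Starting with $S$ and deleting such elements one at a time, we get a triangular basis of $\mathbb Q^S$. So the monomials of degree at most $2\log r$ span $\mathbb Q^S$. Choose $r$ of them that form a basis, and apply Cramer's rule to their matrix of values, whose entries are $0$ and $\pm1$.
\end{proof}

A \emph{sign condition} on $\cF$ is a conjunction that specifies the sign of each member of $\cF$.

\begin{lemma}\label{lem:lift}
Let $\Theta_1,\dots,\Theta_e$ be the sign conditions on $\cF$ that are satisfied at points $(\vec a,b)$ with $b\in\mathbb R$. Then $e\le2sD+1$, and there is a short derivation from $\Sigma(\vec x)$ of
\[\bigwedge_{l\le e}\exists y\,\Theta_l(\vec x,y)\ \wedge\ \forall y\bigvee_{l\le e}\Theta_l(\vec x,y).\]
\end{lemma}
\begin{proof}
List $\cF$ in order of non-decreasing degree, so that every initial segment $\mathcal E$ is closed under differentiation. Let $\xi_1<\dots<\xi_t$ be the real roots of the non-zero polynomials $g_{\vec a}$ with $g\in\mathcal E$. Then $t\le sD$. The \emph{table} of $\mathcal E$ is the formula which says that $y_1<\dots<y_t$, and that each $g\in\mathcal E$ has, at every $y_i$ and throughout each of the $t+1$ complementary intervals, the sign that $g_{\vec a}$ has at the corresponding point or interval given by the $\xi_i$.

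We derive from $\Sigma$, for each $\mathcal E$ in turn, that some $y_1,\dots,y_t$ satisfy its table. For $\mathcal E=\cF$ this gives the lemma, and for the empty segment it is trivial. So assume the table of $\mathcal E$, and let $f$ be the next polynomial. If $f_{\vec a}$ is constant, then $\Sigma$ says that $f$ is constant and specifies its sign. Assume from now on that $f_{\vec a}$ is not constant.

We first find the sign of $f(y_i)$ for each $i$. Choose $g\in\mathcal E$ with $g_{\vec a}\ne0$ and $g_{\vec a}(\xi_i)=0$. The table says that the roots of $g$ are exactly the $y_l$ with $l$ in an explicit set $I$, where $|I|\le D$. It also specifies the signs of $g',\dots,g^{(D)}$ at these roots. By Thom's lemma \cite[Section 2.1]{BPR06}, distinct real roots of a non-zero real polynomial give distinct sign vectors of its derivatives. We apply this to $g_{\vec a}$, outside the formal system. Lemma~\ref{lem:interp} then yields at most $D$ products $q$, each of at most $2\log D$ derivatives of $g$, and rationals $c_q$ with $D^{O(1)}$ bits, such that by the table $\sum_qc_q\sgn q(y_l)$ is $1$ for $l=i$ and $0$ for the other $l\in I$. Hence
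\[\sgn f(y_i)=\sum_qc_q\sum_{l\in I}\sgn(fq)(y_l).\]
Lemma~\ref{lem:Sturm} evaluates the inner sums. So we derive that $f(y_i)$ has the sign of $f_{\vec a}(\xi_i)$.

The signs of $f$ near $\pm\infty$ are given by $\Sigma$ and Lemma~\ref{lem:univ}(b). We have $f'\in\mathcal E$ and $f'_{\vec a}\ne0$. So the table and Lemma~\ref{lem:univ}(c) show that $f$ is strictly monotone on the closure of each of the $t+1$ intervals. If the signs of $f$ at the two ends of an interval are $1$ and $-1$, an intermediate value axiom gives a root inside it, and monotonicity gives the signs on both sides of this root. Otherwise monotonicity gives a constant non-zero sign on the interval. Which case occurs is already determined by $\vec a$, so the derivation does not branch. Inserting the new roots, we obtain the table of $\mathcal E\cup\{f\}$.

Altogether there are $(sD)^{O(1)}$ steps, each of them short.
\end{proof}

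\subsection{The bounds}
\begin{thm}\label{thm:RCFupper}
Every sentence of size $n$ that is true in $\mathbb R$ has proofs of size $\exp_2(O(n))$ in $\IVT$ and in $\Tarski$, and a proof of size $\exp_3(O(n))$ in $\RCF$.
\end{thm}
\begin{proof}
Let $F$ be such a sentence, with all abbreviations expanded. Say that an occurrence of a subformula has \emph{level} $j$ if it lies in the scope of exactly $j$ quantifiers, and let $k\le n$ be the largest level. Rename the variables so that a quantified subformula of level $j-1$ binds $x_j$. An atomic subformula of level $j$ is then equivalent to $f=0$ for some $f\in\mathbb Z[x_1,\dots,x_j]$ of weight at most $n$, by a proof of size $n^{O(n)}$.

\emph{Projection.} We define $\cF_j\subseteq\mathbb Z[x_1,\dots,x_j]$ for $j=k,\dots,0$. Take the polynomials of the atomic subformulas of level $j$, add $\Proj(\cF_{j+1})$ if $j<k$, and close under $\partial/\partial x_j$ if $j>0$. All derivatives of a polynomial of weight at most $D$ have weight at most $D+D\log D$. So, for a suitable absolute constant $C$, the set $\cF_j$ has at most $s_j$ members, of weight at most $D_j$, where
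\[s_k=D_k=n^C,\qquad D_{j-1}=D_j^C,\qquad\log s_{j-1}=C\big(\log s_j+(\log D_j)^2\big).\]
Hence $\log D_j$ and $\log s_j$ are $2^{O(n)}$. Every application of Lemma~\ref{lem:lift} to some $\cF_j$ therefore costs $\exp_2(O(n))$.

\emph{Sample points.} We build a tree whose nodes of level $j$ are points of $\mathbb R^j$. Its root is the empty tuple. A node $\vec a$ of level $j<k$ gets one child $(\vec a,b)$ for each sign condition on $\cF_{j+1}$ that is satisfied on the line above $\vec a$. A node has at most $2s_{j+1}D_{j+1}+1$ children, so the tree has $\exp_2(O(n))$ nodes. For a node $\vec a$ of level $j$, let $\Sigma_{\vec a}$ be the sign condition on $\cF_j$ that it satisfies.

\emph{The proof in $\IVT$.} For every subformula $\chi$ and every node $\vec a$ of the same level, we prove $\Sigma_{\vec a}\to\chi$ if $\mathbb R\models\chi(\vec a)$, and $\Sigma_{\vec a}\to\neg\chi$ otherwise. We proceed by induction on $\chi$. An atomic formula is decided by a conjunct of $\Sigma_{\vec a}$, and connectives are immediate.

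Let $\chi$ be $\exists x_{j+1}\chi_0$. Since $\cF_j\supseteq\Proj(\cF_{j+1})$, Lemma~\ref{lem:lift} shows that $\Sigma_{\vec a}$ implies
\[\bigwedge_{\vec c}\exists x_{j+1}\Sigma_{\vec c}\ \wedge\ \forall x_{j+1}\bigvee_{\vec c}\Sigma_{\vec c},\]
where $\vec c$ ranges over the children of $\vec a$. If we have proved $\Sigma_{\vec c}\to\chi_0$ for some child, we obtain $\Sigma_{\vec a}\to\chi$. Otherwise we have proved $\Sigma_{\vec c}\to\neg\chi_0$ for all children, and we obtain $\Sigma_{\vec a}\to\neg\chi$. By soundness, the outcome agrees with the truth value of $\chi(\vec a)$. Universal quantifiers are dual.

At the root, $\Sigma_{\vec a}$ is a conjunction of true statements about signs of integers, which we prove directly. This gives an $\IVT$-proof of $F$ of size $\exp_2(O(n))$.

\emph{The other theories.} Every axiom $\mathit{IVT}_d$ in this proof has $d\le\exp_2(O(n))$. Inserting the proofs from Lemma~\ref{lem:TarskiIVT} gives a $\Tarski$-proof of size $\exp_2(O(n))$. Inserting those from Lemma~\ref{lem:RCFIVT} gives an $\RCF$-proof of size $\exp_3(O(n))$.
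\end{proof}

By Theorem~\ref{thm:RCFlower}, the bounds for $\IVT$ and $\RCF$ are optimal up to the constants in $O(n)$.

\begin{corollary}[Exact speedups]\label{cor:exact}
We have
\begin{gather*}
\Sp_{\Tarski,\RCF}(m)=\exp_3(\Theta(m)),\\
\Sp_{\Tarski,\IVT}(m)=\exp_2(\Theta(m)),\qquad\Sp_{\IVT,\RCF}(m)=2^{m^{\Theta(1)}}.
\end{gather*}
\end{corollary}
\begin{proof}
A sentence with a $\Tarski$-proof of size $m$ is true and has size at most $m$. So Theorem~\ref{thm:RCFupper} gives the first two upper bounds. The matching lower bounds follow from Theorem~\ref{thm:RCFlower} with $n=\lfloor cm\rfloor$ for a small constant $c>0$.

The third upper bound follows by inserting the proofs from Lemma~\ref{lem:RCFIVT}. For the third lower bound, apply Remark~\ref{rem:IVTlower} to the largest power $d$ of $2$ such that $\mathit{IVT}_d$ has size at most $m$.
\end{proof}

\section{Open problems}
The speedups are now known, but two questions about proofs of arbitrary true sentences remain.
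\begin{enumerate}
\item \emph{Presburger arithmetic.} The worst-case size of a shortest $\PrAalt$-proof of a true sentence of size $n$ is at least $\exp_2(\Omega(n))$ by Theorem~\ref{thm:PrAlower}, and at most triple exponential by \cite{DP26}. Theorem~\ref{thm:PrAupper} does not close this gap. As observed in \cite{DP26}, a double exponential upper bound would imply an unexpected collapse of complexity classes.
\item \emph{The least upper bound schema.} Our lower bounds all come from the sizes of axioms, and this method says nothing about proofs in $\Tarski$. Is the bound $\exp_2(O(n))$ of Theorem~\ref{thm:RCFupper} optimal for $\Tarski$?
\end{enumerate}

\end{document}
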